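\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\Tab}{\mathbf{Tab}}
\newcommand{\Rect}{\mathbf{Rect}}
\newcommand{\ld}{\underline{d}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{A short proof of Pl\"unnecke's inequality for lower tableau density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bulinski's Pl\"unnecke type inequality for lower tableau densities in $\bN^2$. We start from the weighted form of Pl\"unnecke's inequality, which removes the need to trim the given set or to pass to a large subset of it. The same argument proves the inequality for the lower tableau density in $\bN^d$, for every $d$.
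\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\bN=\{0,1,\ldots\}$. For $A,B\subset\bN^d$ we write $A+B=\{a+b \mid a\in A,\ b\in B\}$, and $kB$ for the sum of $k$ copies of $B$. Pl\"unnecke \cite{Plunnecke} bounded the Schnirelmann density of $A+B$ from below in terms of those of $A$ and $kB$. The counterpart of his theorem for the lower asymptotic density $\ld(A)=\liminf_{n}|A\cap[0,n)|/n$ reads as follows.

\begin{thm}[Ruzsa \cite{Ruzsa}; see also Jin \cite{Jin1,Jin2}]
If $A,B\subset\bN$ and $k\geq 2$, then
$$\ld(A+B)\geq \ld(A)^{1-\frac1k}\,\ld(kB)^{\frac1k}.$$
\end{thm}

Bulinski \cite{Bulinski} extended this to $\bN^2$ by averaging over unions of rectangles that have a corner at the origin. The aim of this paper is to give a simpler proof of his theorem. Results of \cite{Bulinski} are numbered here as in its arXiv version.

\subsection{Tableaux and lower densities in $\bN^d$}

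We order $\bN^d$ coordinatewise. A \emph{box} is a set $\bN^d\cap\prod_{r=1}^d[0,W_r)$, whose \emph{sides} $W_r$ are positive integers. A \emph{tableau} is a finite union of boxes, and an \emph{$L$-tableau} is a union of at most $L$ boxes. The empty union is allowed. Every tableau $F$ is \emph{down-closed}: if $x\in\bN^d$ and $x\leq y\in F$, then $x\in F$. (Such sets were used earlier by Kvarda \cite{Kvarda} to define a Schnirelmann density for lattice points.)

\begin{mydef}[Lower tableau densities]
For $L\geq1$, let $\Tab(L)$ consist of the sequences $(F_n)$ in which $F_n$ is a union of $L$ boxes, not necessarily distinct, and the shortest side among these boxes tends to infinity with $n$. For $A\subset\bN^d$ put
$$\ld_{\Tab(L)}(A)=\inf_{(F_n)\in\Tab(L)}\ \liminf_{n\to\infty}\frac{|A\cap F_n|}{|F_n|},\qquad \ld_{\Tab}(A)=\inf_{L\geq1}\ld_{\Tab(L)}(A).$$
The case $L=1$ is the \emph{lower rectangular density} $\ld_{\Rect}$.
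\end{mydef}

\subsection{Statements of the main results}

\begin{thm}[Bulinski {\cite[Theorem 1.12]{Bulinski}}]\label{thm: main}
For all $A,B\subset\bN^2$ and all integers $0<k'<k$ and $L\geq1$,
$$\ld_{\Tab(L)}(A+k'B)\geq \ld_{\Tab}(A)^{1-\frac{k'}{k}}\,\ld_{\Tab(L)}(kB)^{\frac{k'}{k}}.$$
\end{thm}

The statement in \cite{Bulinski} also assumes that $(0,0)\in B$, which we will not need. Taking the infimum over $L$, or taking $L=1$, gives Theorems 1.9 and 1.10 of that paper. In higher dimensions, \cite[Section 1.7]{Bulinski} treats the case $kB=\bN^d$. Our proof gives the following for arbitrary $B$, which appears to be new when $d\geq3$.

\begin{thm}\label{thm: all d}
For all $d\geq1$, all $A,B\subset\bN^d$ and all integers $0<k'<k$,
$$\ld_{\Tab}(A+k'B)\geq \ld_{\Tab}(A)^{1-\frac{k'}{k}}\,\ld_{\Tab}(kB)^{\frac{k'}{k}}.$$
\end{thm}

\subsection{The method and its relation to earlier work}

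The proof in \cite{Bulinski} uses Pl\"unnecke's inequality for magnification ratios, which bounds a quotient $|(Y+kB)\cap F|/|Y|$ for some uncontrolled $Y\subset A\cap F$. To exploit such a bound, $A$ is first trimmed so that it is not too dense in any upper part of $F$. The $\delta$-heavy Pl\"unnecke inequality then keeps $Y$ large. Refined tilings and the removal of bad rows and columns control the errors.

We use a linear inequality instead (Proposition~\ref{prop: weighted}): for every $\lambda>0$ there is $Y\subset A\cap F$ with
\begin{equation}\label{eq: intro}
\lambda^{-k'}|(A+k'B)\cap F|\ \geq\ |(A\cap F)\setminus Y|+\lambda^{-k}|(Y+kB)\cap F|.
\end{equation}
Suppose for illustration that $A$ and $kB$ have densities at least $\alpha>0$ and $\beta>0$ in \emph{every} tableau, and take $\lambda^k=\beta/\alpha$. Split $F$ into the set $U$ of points lying above some point of $Y$ and the remaining tableau $D$. The first term on the right is at least $|A\cap D|\geq\alpha|D|$. The set $U$ is a disjoint union of tableaux translated by points of $Y$, so the second term is at least $\lambda^{-k}\beta|U|=\alpha|U|$. Hence $A+k'B$ has density at least $\lambda^{k'}\alpha=\alpha^{1-k'/k}\beta^{k'/k}$ in $F$, whatever $Y$ may be. This argument tolerates additive errors of size $\epsilon|F|$, and so it needs very little change in the asymptotic setting.

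Inequality \eqref{eq: intro} is not new. It is a special case of a lemma of Petridis \cite[Lemma 3.3]{Petridis1} on separating sets of minimum weight in commutative graphs. That lemma develops an argument of Pl\"unnecke, with weights suggested by Gowers. We prove the case we need directly, by combining this minimum weight idea with the counting argument of \cite[Proposition 2.1]{Petridis2}. Truncated sumsets are already used in \cite{Ruzsa,Jin1,Jin2,Bulinski}. From \cite[Sections 5 and 6]{Bulinski} we keep the ideas of approximating on a coarse grid and of cutting $U$ into translated tableaux. Our contribution is the use of \eqref{eq: intro} for this problem, together with the simpler geometry that it permits. No outside result is assumed in the proofs.

\subsection{Organization of the paper}

Section~\ref{sec: weighted} proves \eqref{eq: intro}, and Section~\ref{sec: tableaux} contains three elementary lemmata on tableaux. Both theorems are deduced in Section~\ref{sec: proof}. Section~\ref{sec: questions} records two questions that the method leaves open.

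\section{A weighted Pl\"unnecke inequality for truncated sumsets}\label{sec: weighted}

In this section we fix a tableau $F\subset\bN^d$, a set $B\subset\bN^d$ and a real number $\lambda>0$. For $S\subset F$ write
$$N(S)=(S+B)\cap F.$$
Since $F$ is down-closed, the iterates of $N$ are $N^i(S)=(S+iB)\cap F$. We begin with a relative version of Petridis's counting argument \cite{Petridis2}.

\begin{lemma}\label{lemma: counting}
Let $P,S\subset F$ and suppose that
\begin{equation}\label{eq: hyp}
\big|N(P)\setminus\big(S\cup N(P\setminus Z)\big)\big|\leq\lambda|Z|\quad\text{for all }Z\subset P.
\end{equation}
Then $|N^2(P)\setminus N(S)|\leq\lambda|N(P)\setminus S|$.
\end{lemma}

\textbf{Proof:} Only the elements $b_1,\ldots,b_t$ of $B\cap F$ contribute to $N$. Put
$$Z_i=\big\{x\in P \mid x+b_i\in F\setminus S\ \text{ and }\ x+b_i\notin P+\{b_1,\ldots,b_{i-1}\}\big\}.$$
The sets $Z_i+b_i$ partition $N(P)\setminus S$, so $\sum_i|Z_i|=|N(P)\setminus S|$.

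Given $v\in N^2(P)\setminus N(S)$, write $v=w+b_i$ with $w\in N(P)$ and $i$ as small as possible. Note that $w\notin S$. Consider any representation $w=x+b$ with $x\in P$ and $b\in B$. As $v=(x+b_i)+b$ lies in $F\setminus N(S)$, we have $x+b_i\in F\setminus S$. If $x+b_i=x'+b_h$ with $x'\in P$ and $h<i$, then $v=(x'+b)+b_h$ with $x'+b\in N(P)$, contrary to the choice of $i$. Hence $x\in Z_i$.

This shows that $w\in N(P)\setminus(S\cup N(P\setminus Z_i))$. By \eqref{eq: hyp}, at most $\lambda|Z_i|$ points $v$ have index $i$. Summing over $i$ proves the lemma. $\blacksquare$

\begin{prop}[Weighted Pl\"unnecke inequality; cf.\ {\cite[Lemma 3.3]{Petridis1}}]\label{prop: weighted}
For every $X\subset F$ and all integers $0<k'<k$, there is a possibly empty set $Y\subset X$ such that
$$|X\setminus Y|+\lambda^{-k}|(Y+kB)\cap F|\leq\lambda^{-k'}|(X+k'B)\cap F|.$$
\end{prop}

\textbf{Proof:} To a sequence $S_0,\ldots,S_k$ of subsets of $F$ with $S_k=\emptyset$, assign the \emph{cost} $c_0+\cdots+c_k$, where
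$$c_0=|X\setminus S_0|,\qquad c_i=\lambda^{-i}|N(S_{i-1})\setminus S_i|\quad(1\leq i\leq k).$$
The sequence $X,N(X),\ldots,N^{k'-1}(X),\emptyset,\ldots,\emptyset$ has cost $\lambda^{-k'}|N^{k'}(X)|$. Among the sequences of minimum cost, choose one with $\sum_i|S_i|$ as large as possible.

We claim that $N(S_{i-1})\subset S_i$ for $0<i<k$. Put $P=S_{i-1}$ and $S=S_i$. Deleting a set $Z\subset P$ from $S_{i-1}$ raises $c_{i-1}$ by at most $\lambda^{1-i}|Z|$, lowers $c_i$ by
$$\lambda^{-i}\big|N(P)\setminus\big(S\cup N(P\setminus Z)\big)\big|,$$
and changes no other term. Since the cost is minimal, \eqref{eq: hyp} holds. On the other hand, replacing $S_i$ by $S\cup N(P)$ lowers $c_i$ by $\lambda^{-i}|N(P)\setminus S|$, raises $c_{i+1}$ by at most $\lambda^{-i-1}|N^2(P)\setminus N(S)|$, and changes no other term. By Lemma~\ref{lemma: counting}, this replacement does not increase the cost. The maximality of $\sum_i|S_i|$ therefore gives $N(P)\subset S$, as claimed.

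Let $Y=X\cap S_0$. The claim gives $N^k(Y)\subset N(S_{k-1})$, and so
$$|X\setminus Y|+\lambda^{-k}|N^k(Y)|\leq c_0+c_k\leq\lambda^{-k'}|N^{k'}(X)|.\quad\blacksquare$$

\section{Tableaux}\label{sec: tableaux}

We first restate a lower density bound with an additive error, so that it applies to small and thin tableaux as well.

\begin{lemma}\label{lemma: uniform}
Let $E\subset\bN^d$, let $0<\gamma<\ld_{\Tab(M)}(E)$, let $(F_n)\in\Tab(L)$ and let $\epsilon>0$. If $n$ is large enough, then
$$|E\cap T|\geq\gamma|T|-\epsilon|F_n|\quad\text{for every $M$-tableau }T\subset F_n.$$
\end{lemma}

\textbf{Proof:} There is an $R$ such that $|E\cap T'|\geq\gamma|T'|$ whenever $T'$ is a union of at most $M$ boxes with all sides at least $R$. Otherwise, counterexamples for $R=1,2,\ldots$ would form a sequence in $\Tab(M)$ showing that $\ld_{\Tab(M)}(E)\leq\gamma$.

Obtain $T'$ from $T$ by discarding the boxes that have a side shorter than $R$. Every point of $T\setminus T'$ lies in $F_n$ and has a coordinate less than $R$. There are at most $dLR|F_n|/w_n$ such points, where $w_n\to\infty$ is the shortest side among the boxes forming $F_n$. Thus for large $n$ we have $|E\cap T|\geq\gamma|T'|\geq\gamma|T|-\epsilon|F_n|$. $\blacksquare$

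Next, any subset of $F$ lies above a bounded number of its own points, apart from a small exceptional set.

\begin{lemma}\label{lemma: sample}
Let $Q$ be a positive integer, let $F$ be a union of $L$ boxes with all sides at least $Q$, and let $Y\subset F$. Then there are points $y_1,\ldots,y_m\in Y$, with $0\leq m\leq dLQ^{d-1}$, such that
$$\Big|Y\setminus\bigcup_{i=1}^m(y_i+\bN^d)\Big|\leq\frac{2^d dL}{Q}|F|.$$
\end{lemma}

\textbf{Proof:} Take one of the boxes, with sides $W_1,\ldots,W_d$, and put $s_r=\lceil W_r/Q\rceil\leq2W_r/Q$. Cover the box by the cells $\prod_r[v_rs_r,(v_r+1)s_r)$ with $v\in\{0,\ldots,Q-1\}^d$. Each cell has at most $2^d|F|/Q^d$ lattice points. Group the cells into diagonals $v,\ v+(1,\ldots,1),\ \ldots$, each starting at an index $v$ with a zero coordinate. There are at most $dQ^{d-1}$ diagonals.

On each diagonal that meets $Y$, select a point $y\in Y$ from the first cell that meets $Y$. All later cells of that diagonal have their lattice points in $y+\bN^d$. So the uncovered points of $Y$ in this box are confined to one cell per diagonal, and they number at most $2^dd|F|/Q$. Now do the same for each of the $L$ boxes. $\blacksquare$

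Finally, we cut $F$ up according to the selected points. The last assertion below is the only fact we use that is special to the plane.

\begin{lemma}\label{lemma: partition}
Let $F$ be an $L$-tableau and let $y_1,\ldots,y_m\in F$ be listed in non-decreasing order of first coordinate. Put $D=F\setminus\bigcup_i(y_i+\bN^d)$. Then
$$F=D\sqcup(y_1+T_1)\sqcup\cdots\sqcup(y_m+T_m),$$
where $D,T_1,\ldots,T_m$ are $Ld^m$-tableaux contained in $F$. If $d=2$, then each $T_i$ is an $L$-tableau.
\end{lemma}

\textbf{Proof:} Assign each $z\in F\setminus D$ to the first $y_i$ with $y_i\leq z$. This gives the partition, with
$$T_i=\{t\in\bN^d \mid y_i+t\in F\ \text{ and }\ y_i+t\not\geq y_h\text{ for all }h<i\}.$$
Since $F$ is down-closed, $T_i\subset F$. The set $\{t\in\bN^d\mid y_i+t\in F\}$ is an $L$-tableau, like $F$ itself. A condition $z\not\geq y_h$ says that at least one of the $d$ coordinates of $z$ is less than the corresponding coordinate of $y_h$. An upper bound on a single coordinate turns a box into a box or the empty set, so each such condition multiplies the number of boxes by at most $d$. Hence $D$ and the $T_i$ are $Ld^m$-tableaux.

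For $h<i$, the first coordinate of $y_i+t$ is never less than that of $y_h$. So when $d=2$, the conditions $y_i+t\not\geq y_h$ are upper bounds on the second coordinate alone, and they do not increase the number of boxes. $\blacksquare$

\section{Proofs of Theorems~\ref{thm: main} and \ref{thm: all d}}\label{sec: proof}

\textbf{Proof of Theorem~\ref{thm: main}:} Here $d=2$. We may assume that both densities on the right-hand side are positive. Fix $(F_n)\in\Tab(L)$ and real numbers
$$0<\alpha<\ld_{\Tab}(A),\qquad 0<\beta<\ld_{\Tab(L)}(kB),\qquad\epsilon>0.$$
Choose an integer $Q\geq2^ddL/\epsilon$, and put
$$\lambda=(\beta/\alpha)^{1/k},\qquad J=dLQ^{d-1},\qquad M=Ld^J.$$
None of these depends on $n$, and $\alpha<\ld_{\Tab(M)}(A)$. By Lemma~\ref{lemma: uniform}, for every sufficiently large $n$ the set $F=F_n$ is a union of $L$ boxes with sides at least $Q$ and satisfies
\begin{align}
|A\cap T|&\geq\alpha|T|-\epsilon|F| &&\text{for every $M$-tableau }T\subset F,\label{eq: A}\\
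|kB\cap T|&\geq\beta|T|-\frac{\epsilon\lambda^k}{J}|F| &&\text{for every $L$-tableau }T\subset F.\label{eq: B}
\end{align}

Let $Y$ be the subset of $X=A\cap F$ given by Proposition~\ref{prop: weighted}. Apply Lemma~\ref{lemma: sample} to $Y$, order the resulting $m\leq J$ points by first coordinate, and apply Lemma~\ref{lemma: partition}. We obtain
$$F=D\sqcup\bigsqcup_{i=1}^m(y_i+T_i),\qquad y_i\in Y,\qquad|Y\cap D|\leq\epsilon|F|,$$
where $D$ is an $M$-tableau and the $T_i$ are $L$-tableaux, all contained in $F$. By \eqref{eq: A},
$$|X\setminus Y|\geq|A\cap D|-|Y\cap D|\geq\alpha|D|-2\epsilon|F|.$$
The sets $y_i+(kB\cap T_i)$ are disjoint subsets of $(Y+kB)\cap F$. So \eqref{eq: B} and the identity $\lambda^{-k}\beta=\alpha$ give
$$\lambda^{-k}|(Y+kB)\cap F|\geq\lambda^{-k}\sum_{i=1}^m|kB\cap T_i|\geq\alpha\sum_{i=1}^m|T_i|-\epsilon|F|.$$
We add these two estimates. Since $|D|+\sum_i|T_i|=|F|$, the choice of $Y$ yields
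$$\lambda^{-k'}|(A+k'B)\cap F|\geq(\alpha-3\epsilon)|F|.$$
Letting $n\to\infty$ and then $\epsilon\to0$, we conclude that
\begin{equation}\label{eq: final}
\liminf_{n\to\infty}\frac{|(A+k'B)\cap F_n|}{|F_n|}\geq\lambda^{k'}\alpha=\alpha^{1-\frac{k'}{k}}\beta^{\frac{k'}{k}}.
\end{equation}
The theorem follows on letting $\alpha$ and $\beta$ increase to their upper bounds and taking the infimum over $(F_n)\in\Tab(L)$. $\blacksquare$

\medskip

\textbf{Proof of Theorem~\ref{thm: all d}:} Run the same proof with arbitrary $d$ and $L$, this time taking $0<\beta<\ld_{\Tab}(kB)$. Lemma~\ref{lemma: partition} now says only that the $T_i$ are $M$-tableaux. This suffices, because $\beta<\ld_{\Tab(M)}(kB)$, and so Lemma~\ref{lemma: uniform} gives \eqref{eq: B} for all $M$-tableaux $T\subset F$. Thus \eqref{eq: final} holds for every $L$ and every $(F_n)\in\Tab(L)$, which proves the theorem. $\blacksquare$

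\section{Further questions}\label{sec: questions}

Even when $F$ is a rectangle, the set $D$ above may have many corners. This is why $\ld_{\Tab}(A)$ appears in Theorem~\ref{thm: main}, and our argument does not settle the following question.

\begin{question}[Bulinski {\cite[Question 1.6]{Bulinski}}]
Does the case $L=1$ of Theorem~\ref{thm: main} remain true with $\ld_{\Rect}(A)$ in place of $\ld_{\Tab}(A)$, say when $(0,0)\in B$?
\end{question}

For $d\geq3$ the pieces $T_i$ may also require more than $L$ boxes. Consequently Theorem~\ref{thm: all d} answers only part of the problem raised in \cite[Section 1.7]{Bulinski}.

\begin{question}
Does Theorem~\ref{thm: main} hold in $\bN^d$ for each fixed $L$ when $d\geq3$?
\end{question}

\end{document}
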